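\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Po}{\mathtt P_{\omega}}
\newcommand{\Eo}{\mathtt E_{\omega}}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{The speed of spiders in random environment:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spider is a group of $N$ random walkers whose relative positions must stay
in a given finite set. Let the walkers move in an elliptic i.i.d.\ environment
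on $\Z$ which drives them to the right, and let $\kappa>0$ solve
$\bE[((1-\omega_0)/\omega_0)^\kappa]=1$. Gallesco, M\"uller, Popov and
Vachkovskaia showed that the spider is ballistic for $\kappa>N$ and has zero
speed for $\kappa<N$. We derive this from Kac's formula for mean return times
and Birkhoff's ergodic theorem. The same argument gives zero speed for
$\kappa=N$, as they conjectured. We also show that their formula for the value
of the speed is not correct in general, and that it becomes correct once the
environment is weighted by a density bounded above and below.
\end{abstract}

\section{Introduction and results}

Think first of two walkers on $\Z$ which are joined by a short rope and move
in the same random environment. Neither can leave a valley of the potential
without the other, so the pair feels every valley as twice as deep. With $N$
walkers the potential is multiplied by $N$. One therefore expects Solomon's
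condition for positive speed, $\bE[\rho_0]<1$, to turn into
$\bE[\rho_0^N]<1$. The aim of this note is to give a proof that stays close to
this picture.

Such systems are called spiders, and the walkers are their legs. Antal,
Krapivsky and Mallick~\cite{AKM} studied them on the homogeneous line, and
Gallesco, M\"uller and Popov~\cite{GMP} on more general graphs. The random
environment was treated by Gallesco, M\"uller, Popov and
Vachkovskaia~\cite{GMPV}. In the ballistic case they bound the tail of a
hitting time by means of canonical paths, a spectral gap estimate and large
deviations for the potential. For zero speed they use a separate decomposition
into valleys. A spider can also be viewed as a random walk on a strip, for
which laws of large numbers were obtained by Goldsheid~\cite{G} and
Roitershtein~\cite{R}; see also the review in~\cite[Section~2]{DG}. That theory
is far more general and includes a critical case, but it rests on products of
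recursively defined random matrices, and its criterion is stated in terms of
their growth rate. We need none of these tools.

We use the notations of~\cite{GMPV}. Let $L$ be a finite set of vectors
$\x=(x_1,\dots,x_N)\in\Z^N$ with $x_1=0$. Write $\Theta_n$ for the translation
by $(n,\dots,n)$, and put $L_n=\Theta_nL$ and $\V=\bigcup_{n\in\Z}L_n$. The
spider graph has vertex set $\V$, two vertices being adjacent when their
$\ell_1$-distance is $1$. The environment $\omega=(\omega_x)_{x\in\Z}$ is an
i.i.d.\ sequence in $(0,1)$, with law $\bP$ and expectation $\bE$. Set
\[
\omega_x^+=\omega_x,\qquad \omega_x^-=1-\omega_x,\qquad
\rho_x=\omega_x^-/\omega_x^+ .
\]
Given $\omega$, the spider $S(t)=(S_1(t),\dots,S_N(t))$ is the continuous time
Markov chain on $\V$ in which a leg at $x$ jumps to $x\pm1$ at rate
$\omega_x^\pm$, provided that the new configuration belongs to $\V$. Its rates
are denoted by $q(\x,\y)$. The hypotheses are those of~\cite{GMPV}:
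\begin{itemize}
\item[(i)] the subgraph induced by $L$ is connected;
\item[(ii)] some vertex of $L$ is adjacent to a vertex of $L_1$;
\item[(iii)] $\bE[\ln\rho_0]<0$;
\item[(iv)] $\delta\le\omega_0\le1-\delta$ a.s., for some $\delta\in(0,1/2)$;
\item[(v)] both $\{\omega_0>1/2\}$ and $\{\omega_0\le1/2\}$ have positive
probability.
\end{itemize}
Let $\kappa$ be the positive solution of $\bE[\rho_0^\kappa]=1$, with
$\kappa=\infty$ if $\rho_0\le1$ a.s. All we use about $\kappa$ is that, by
convexity of $s\mapsto\bE[\rho_0^s]$,
\begin{equation}\label{kappa}
\kappa/N>1\quad\Longleftrightarrow\quad \bE[\rho_0^N]<1 .
\end{equation}

The quenched law and expectation for the starting point $\x$ are $\Po^\x$ and
$\Eo^\x$. We fix $\x_0\in L$ and drop the superscript when $\x=\x_0$; the
annealed law and expectation for this starting point are $\IP$ and $\IE$. Let
\[
\T=\inf\{t>0: S(t)=\Theta_k\x_0\text{ for some }k\ge1\},
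\]
and introduce the weight
\begin{equation}\label{weight}
f(\omega)=\lim_{n\to\infty}\Po^{\Theta_{-n}\x_0}
\big[S\text{ first enters }\{\Theta_k\x_0:k\ge0\}\text{ at }\x_0\big].
\end{equation}
We will see that this limit exists a.s.\ and lies in $[K,1]$, where $K>0$
depends only on $N$, $L$ and $\delta$.

\begin{theo}\label{main}
Assume (i)--(v). The speed $v=\lim_{t\to\infty}S_1(t)/t$ exists $\IP$-a.s.
If $\kappa/N>1$, then $\IE[\T]<\infty$ and
\begin{equation}\label{speed}
v=\frac{\IE[f\,S_1(\T)]}{\IE[f\,\T]}>0 .
\end{equation}
If $\kappa/N\le1$, then $\IE[\T]=\infty$ and $v=0$.
\end{theo}

This differs from Theorem~1.1 of~\cite{GMPV} (we refer to the arXiv version)
in two respects. First, it includes the case $\kappa=N$, which is left open
there. Second, \eqref{speed} is stated there without the weight $f$. The two
formulas agree if the spider cannot bypass a translate of $\x_0$, since then
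$f=1$, and they always agree up to a factor in $[K,1/K]$. We do not prove the
unweighted formula in general, because it is false, already for two walkers
and a rope of length one.

\begin{prop}\label{counter}
Let $N=2$, $L=\{(0,-1),(0,0),(0,1)\}$, $\x_0=(0,1)$, and
$\bP[\omega_0=\frac1{10}]=p=1-\bP[\omega_0=\frac9{10}]$. If $p<\frac1{82}$ is
close enough to $\frac1{82}$, then (i)--(v) hold, $\kappa/N>1$, and
$v<\IE[S_1(\T)]/\IE[\T]$.
\end{prop}

The proof of Theorem~\ref{main} has two steps. Kac's formula shows that
$\IE[\T]$ is comparable to the geometric series $\sum_k\bE[\rho_0^N]^k$. Then
we assemble the trajectory from a stationary sequence of pieces, so that the
ergodic theorem applies. Section~\ref{s:counter}, which proves
Proposition~\ref{counter}, is not needed for the theorem.

Several ideas are borrowed. Obtaining the speed from an ergodic theorem for
passage times is Solomon's method~\cite{So}. The reversible measure and the
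estimate~\eqref{pi} are those of~\cite{GMPV}. Roitershtein~\cite{R} pointed
out that passage times on a strip are not stationary under the annealed law,
and restored stationarity by changing the initial distribution. The
construction in Section~\ref{s:pieces} is a form of coupling from the
past~\cite{PW}. For i.i.d.\ steps, its cut points and its bi-infinite orbit
appear in Baccelli and Sodre~\cite{BS} as ``original ancestors'' and
``successful individuals''.

\section{Notations and auxiliary results}

Constants $C_1,C_2,\dots$ are positive and depend only on $N$, $L$ and
$\delta$. We write $A\asymp B$ if $C^{-1}B\le A\le CB$ for such a constant
$C$. Quenched statements are meant for $\bP$-almost every $\omega$. Let
$\sigma^n\omega=(\omega_{n+x})_{x\in\Z}$ and
$\tau_n=\inf\{t\ge0:S_1(t)=n\}$. We use two classical theorems.

\medskip\noindent
\emph{Kac's formula} \cite[Theorem~3.5.3]{N}. Suppose that an irreducible
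continuous time chain on a countable set $X$ has bounded total jump rates
$q_z$ and a finite invariant measure $\mu\neq0$. Then the mean time between
two successive arrivals at $z$ is $\mu(X)/(\mu(z)q_z)$.

\medskip\noindent
\emph{Birkhoff's theorem.} If $g\ge0$ is a measurable function of an i.i.d.\
sequence indexed by $\Z$, then the average of the first $n$ shifts of $g$, in
either direction, converges a.s.\ to the mean of $g$, finite or not.

\subsection{Elementary properties of the spider}

Define $\theta_0=1$ and $\theta_x\omega_x^+=\theta_{x+1}\omega_{x+1}^-$ for
$x\in\Z$. The measure $\pi(\x)=\prod_i\theta_{x_i}$ satisfies
$\pi(\x)q(\x,\y)=\pi(\y)q(\y,\x)$, so it is reversible. On the negative
half-line the potential $V$ is given by
$e^{-V(-k)}=\rho_0\rho_{-1}\cdots\rho_{1-k}$ and $V(0)=0$. Thus
$\theta_{-k}=(\omega_0/\omega_{-k})e^{-V(-k)}$. By~(iv) we have
$\theta_{x+1}\asymp\theta_x$, and the legs stay at bounded distance from each
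other. Hence
\begin{equation}\label{pi}
\pi(\x)\asymp e^{-NV(-k)}\qquad\text{for }\x\in L_{-k},\ k\ge0 .
\end{equation}
For $\V_-=\bigcup_{k\ge0}L_{-k}$ this gives
\begin{equation}\label{W}
\pi(\V_-)\asymp W(\omega):=\sum_{k\ge0}e^{-NV(-k)},
\qquad\text{where}\quad \bE[W]=\sum_{k\ge0}\bE[\rho_0^N]^k .
\end{equation}
Since $V(-k)/k\to-\bE[\ln\rho_0]>0$ a.s., the terms of $W$ decay
exponentially, and $W<\infty$ a.s.

Each permitted jump has rate at least $\delta$, and the total rate is at most
$N$. By~(i), two vertices of $L_n$ are joined inside $L_n$ by a path of fewer
than $|L|$ steps. So, with $\eta=(\delta/N)^{|L|}$,
\begin{equation}\label{eta}
\Po^\x[S\text{ visits }\y\text{ before }\tau_{n+1}]\ge\eta
\qquad\text{for }\x,\y\in L_n .
\end{equation}

Finally, the first leg attempts its jumps at the times of a Poisson process
$\Pi$ of rate $1$, and $\Pi(t)/t\to1$. Therefore, almost surely,
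$|S_1(t)-S_1(s)|\le t-s+o(t)$ as $t\to\infty$, uniformly in $s\in[0,t]$. On
this event, for every sequence $t_j\uparrow\infty$ with $t_{j+1}/t_j\to1$,
\begin{equation}\label{interp}
\sup_{t_j\le t\le t_{j+1}}\Big|\frac{S_1(t)}t-\frac{S_1(t_j)}{t_j}\Big|
\longrightarrow0 .
\end{equation}

\subsection{Mean hitting times}

\begin{prop}\label{p:kac}
We have $\Eo^\x[\tau_1]\asymp W(\omega)$ for all $\x\in L$.
\end{prop}

\begin{proof}
Consider the chain on $\V_-\cup\{*\}$ which moves like the spider, except that
all jumps into $L_1$ lead to the new state $*$. From $*$ it jumps to $\y\in L$
at rate $c(\y)=\pi(\y)\sum_{\z\in L_1}q(\y,\z)$. The total rate
$c=\sum_{\y\in L}c(\y)$ satisfies $c\asymp1$, by (ii), (iv) and~\eqref{pi}.
This chain is irreducible by (i) and (ii), and $\pi$, extended by $\pi(*)=1$,
is a finite reversible measure for it. Kac's formula at $*$ reads
\[
\frac1c+\sum_{\y\in L}\frac{c(\y)}c\,\Eo^\y[\tau_1]=\frac{1+\pi(\V_-)}c .
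\]
So a weighted average of the numbers $\Eo^\y[\tau_1]$, $\y\in L$, equals
$\pi(\V_-)/c\asymp W$. These numbers are comparable to each other, since
\eqref{eta} and the strong Markov property give
$\Eo^\x[\tau_1]\ge\eta\,\Eo^\y[\tau_1]$ for all $\x,\y\in L$.
\end{proof}

By translation, $\Eo^\x[\tau_{k+1}]\asymp W(\sigma^k\omega)$ for $\x\in L_k$.
In particular all the times $\tau_k$, $k\ge1$, are $\IP$-a.s.\ finite.

\begin{prop}\label{p:T}
The time $\T$ is $\IP$-a.s.\ finite, and
\begin{gather}
\Po[\T\ge\tau_{k+1}]\le(1-\eta)^k\qquad(k\ge0),\label{tail}\\
\IE[\T]\asymp\sum_{k\ge0}\bE[\rho_0^N]^k .\label{ET}
\end{gather}
\end{prop}

\begin{proof}
If $\T\ge\tau_{k+1}$, then for each $j=1,\dots,k$ the spider misses
$\Theta_j\x_0$ during $[\tau_j,\tau_{j+1})$. Applying~\eqref{eta} at the times
$\tau_j$ gives~\eqref{tail}, and hence $\T<\infty$. Next,
\[
\tau_1\le\T\le\tau_1+\sum_{k\ge1}\one\{\T\ge\tau_k\}(\tau_{k+1}-\tau_k).
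\]
By the strong Markov property at $\tau_k$, Proposition~\ref{p:kac}
and~\eqref{tail},
\[
C_1W(\omega)\le\Eo[\T]\le
C_2\Big(W(\omega)+\sum_{k\ge1}(1-\eta)^{k-1}W(\sigma^k\omega)\Big).
\]
Averaging over $\omega$ gives $\IE[\T]\asymp\bE[W]$, which is~\eqref{ET}.
\end{proof}

\subsection{Construction of the spider from independent pieces}
\label{s:pieces}

\begin{prop}\label{p:erg}
The limit~\eqref{weight} exists a.s., and
\[
1\ge f\ge K:=\prod_{k\ge1}\big(1-(1-\eta)^k\big)>0,
\qquad \IE[f\,S_1(\T)]=1 .
\]
Moreover, the spider can be constructed together with random times
$s_j\uparrow\infty$ and integers $n_j\uparrow\infty$ such that, a.s.,
\begin{equation}\label{sj}
S_1(s_j)=\max_{t\le s_j}S_1(t)=n_j,\qquad
\frac{n_{j+1}}{n_j}\to1,\qquad
\frac{s_j}{n_j}\to\IE[f\,\T]\in(0,\infty].
\end{equation}
\end{prop}

\begin{proof}
Given $\omega$, start an independent spider from each $\Theta_n\x_0$,
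$n\in\Z$, and stop it when it reaches $\{\Theta_k\x_0:k>n\}$. Call this path
the $n$th \emph{piece}. Let $T_n$ be its duration, and let $n+D_n$ and $n+M_n$
be the final and the maximal position of its first leg, so that
$1\le D_n\le M_n$. The $n$th piece, translated by $\Theta_{-n}$, can be
generated as a fixed measurable function of $(\sigma^n\omega,U_n)$, where the
$U_n$ are i.i.d.\ uniform variables independent of $\omega$. We will apply
Birkhoff's theorem to the i.i.d.\ sequence $(\omega_n,U_n)_{n\in\Z}$.

The \emph{orbit} of $n$ consists of $n$ and its iterates under
$k\mapsto k+D_k$. By the strong Markov property, concatenating the pieces along
the orbit of $n$ produces a spider started at $\Theta_n\x_0$. We take for $S$
the one obtained from $n=0$.

Call $n$ a \emph{cut point} if $k+M_k\le n$ for all $k<n$. By independence of
the pieces and~\eqref{tail},
\[
\Po[0\text{ is a cut point}]=\prod_{k\ge1}\Po[M_{-k}\le k]\ge K .
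\]
By Birkhoff's theorem, the cut points have a positive density on both
half-lines. In particular the positive ones, $n_0<n_1<\cdots$, satisfy
$n_{j+1}/n_j\to1$.

No orbit can jump over a cut point. Hence, to the right of a cut point $n$,
all orbits started at or before $n$ coincide. It follows that the orbit of $-n$
converges, as $n\to\infty$, to a set $\R\subset\Z$, and that
$\R\cap[n,\infty)$ is the orbit of $n$ for each cut point $n$. Shifting the
pieces shifts $\R$. The probability in~\eqref{weight} is the probability that
the orbit of $-n$ contains $0$. So the limit exists, and
\[
f(\omega)=\Po[0\in\R]\ge\Po[0\text{ is a cut point}]\ge K .
\]

Let $s_j$ be the time at which $S$ begins the piece $n_j$. The first assertion
of~\eqref{sj} holds because $n_j$ is a cut point. Moreover,
\[
s_j-s_0=\sum_{n_0\le n<n_j}\one\{n\in\R\}\,T_n,\qquad
n_j-n_0=\sum_{n_0\le n<n_j}\one\{n\in\R\}\,D_n .
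\]
Divide by $n_j$ and apply Birkhoff's theorem:
\[
\frac{s_j}{n_j}\to\IE[\one\{0\in\R\}T_0],\qquad 1=\IE[\one\{0\in\R\}D_0].
\]
The event $\{0\in\R\}$ depends only on the pieces of negative index. Given
$\omega$, it is thus independent of $(T_0,D_0)=(\T,S_1(\T))$, and the two
expectations equal $\IE[f\,\T]$ and $\IE[f\,S_1(\T)]$.
\end{proof}

\section{Case $\kappa/N>1$}

By \eqref{kappa} and \eqref{ET} we have $\IE[f\,\T]\le\IE[\T]<\infty$. Then
\eqref{sj} shows that $s_{j+1}/s_j\to1$ and $S_1(s_j)/s_j\to1/\IE[f\,\T]$.
By~\eqref{interp},
\[
\lim_{t\to\infty}\frac{S_1(t)}t=\frac1{\IE[f\,\T]}
=\frac{\IE[f\,S_1(\T)]}{\IE[f\,\T]}>0\qquad\IP\text{-a.s.}
\]

\begin{rem}
Since $K\le f\le1$, estimate~\eqref{ET} also gives the order of magnitude of
the speed: $v\asymp1-\bE[\rho_0^N]$.
\end{rem}

\section{Case $\kappa/N\le1$}

Now \eqref{kappa} and \eqref{ET} give $\IE[f\,\T]\ge K\,\IE[\T]=\infty$. For
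$s_j\le t\le s_{j+1}$, \eqref{sj} yields $S_1(t)/t\le n_{j+1}/s_j\to0$. Hence
$\limsup_{t\to\infty}S_1(t)/t\le0$.

For the lower bound, reversibility gives $\Po[S(n)=\y]\le\pi(\y)/\pi(\x_0)$.
By~\eqref{pi}, for every $\eps>0$,
\[
\sum_{n\ge1}\Po[S_1(n)\le-\eps n]
\le\frac{C_3}{\eps}\sum_{k\ge1}k\,e^{-NV(-k)}<\infty .
\]
The Borel--Cantelli lemma and \eqref{interp} with $t_j=j$ show that
$\liminf_{t\to\infty}S_1(t)/t\ge0$ a.s. So $v=0$, and Theorem~\ref{main} is
proved. \qed

\section{The weight cannot be omitted}\label{s:counter}

The unweighted formula is deduced in~\cite[Section~3.3]{GMPV} by treating the
successive pieces of the trajectory as a stationary sequence under $\IP$.
However, the point where a piece ends depends on the environment, so
$\sigma^{S_1(\T)}\omega$ need not have law $\bP$. We show that this affects the
result.

\begin{proof}[Proof of Proposition~\ref{counter}]
For $0<p<\frac1{82}$, conditions (i)--(v) hold with $\delta=\frac1{10}$, and
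$\bE[\rho_0^2]=81p+(1-p)/81<1$. This quantity tends to $1$ as
$p\uparrow\frac1{82}$. It is enough to prove that
\begin{equation}\label{goal}
\limsup_{p\uparrow1/82}\,v\,\IE[\T]\le\frac32,
\qquad\text{while}\qquad
\IE[S_1(\T)]\ge\frac{127}{82}>\frac32\quad\text{for }p<\frac1{82}.
\end{equation}

Given $\omega$, the sum $Z=S_1+S_2$ is a birth and death chain. From $2n$ it
jumps up at rate $2\omega_n^+$ and down at rate $2\omega_n^-$. From $2n+1$ it
jumps up at rate $\omega_n^+$ and down at rate $\omega_{n+1}^-$. Whenever $Z$
jumps to an odd value, a fair coin independent of $Z$ decides which leg is
ahead. Call a jump to an odd value $\ge3$ a \emph{trial}, and call it
successful if it puts the second leg ahead. Then $Z(0)=1$, and $\T$ is the
time of the first successful trial.

\medskip\noindent\emph{The speed.}
Let $u_i$ be the quenched mean time for $Z$ to go from $i$ to $i+1$. Put
$a=\bE[u_0]=\bE[u_2]$ and $b=\bE[u_1]$. The spiders started at $(0,1)$ and at
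$(0,0)$ both pass through $(1,1)$, so they have the same speed. No translate of
$(0,0)$ can be bypassed. Theorem~\ref{main} and~\eqref{ET}, applied with
starting point $(0,0)$, therefore give $1/v=a+b<\infty$, and $a+b\to\infty$ as
$p\uparrow\frac1{82}$.

Conditioning on the first jump gives $\omega_0^+u_1=1+\omega_1^-u_0$ and
$\omega_1^+u_2=\frac12+\omega_1^-u_1$. The variable $w=u_0/\omega_0^+$ depends
only on $(\omega_x)_{x\le0}$, so it is independent of $\omega_1$. Thus, with
errors bounded uniformly in $p$,
\[
b=\bE[\omega_1^-]\,\bE[w]+O(1),\qquad
a=\bE[\rho_1\omega_1^-]\,\bE[w]+O(1).
\]
Both $\bE[\omega_1^-]=(1+8p)/10$ and $\bE[\rho_1\omega_1^-]=(1+728p)/90$ tend
to $9/82$. Since $a+b\to\infty$, we conclude that $a/b\to1$.

\medskip\noindent\emph{Upper bound on $\IE[\T]$.}
The time of the first trial has quenched mean $u_1+u_2$. After a trial, $Z$
waits for a mean time at most $5$ and jumps to an even value. The mean time
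from there to the next trial is $u_2$ if this value is $2$, and
$\frac12\le u_2$ otherwise. The number of failures before the first success
has mean $1$ and is independent of $Z$. Hence $\Eo[\T]\le u_1+2u_2+5$, and
\[
v\,\IE[\T]\le\frac{2a+b+5}{a+b}\longrightarrow\frac32 .
\]

\medskip\noindent\emph{Lower bound on $\IE[S_1(\T)]$.}
Let $k\ge1$. Suppose that $\omega_1=\dots=\omega_{k+1}=\frac9{10}$, that the
$2k$ jumps of $Z$ following the first trial all go up, and that the first
success occurs at trial $k+1$. Then $S_1(\T)=k+1$. In such an environment each
of these upward jumps has probability $\frac9{10}$, so
\[
\IP[S_1(\T)=k+1]\ge
\Big(\frac{81}{82}\Big)^{k+1}\Big(\frac9{10}\Big)^{2k}2^{-k-1}
=\frac{81}{164}\Big(\frac{6561}{16400}\Big)^k
\ge\frac{81}{164}\Big(\frac25\Big)^k .
\]
As $\sum_{k\ge1}k(2/5)^k=10/9$, we obtain
$\IE[S_1(\T)]\ge1+\frac{81}{164}\cdot\frac{10}9=\frac{127}{82}$. This
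proves~\eqref{goal}.
\end{proof}

\end{document}
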